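\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Generic O($n$) tricriticality in two dimensions near $n=3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the conformal anomaly and the main scaling dimensions of the
two-dimensional tricritical O($n$) model with loop intersections, to
leading nontrivial order in $(3/2-n)^{1/2}$. Intersections drive the
known tricritical point to a new fixed point, which has just two
relevant O($n$)-symmetric fields. The new tricritical branch ends
exactly at $n=3/2$, where we obtain the exact powers of the logarithmic
corrections. The derivation combines an exact factorization of lattice
correlation functions with conformal perturbation theory.
\end{abstract}
\maketitle

The tricritical exponents of the two-dimensional O($n$) model are known
as functions of $n$ only under a restriction that O($n$) symmetry does
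not impose: the loops of its graph expansion must not intersect. For the
unrestricted model we know of no controlled two-dimensional result,
apart from the Ising case $n=1$. Here we remove the restriction for $n$
close to $3/2$, and find a new universality class. The combinatorial
steps below are exact. The remaining steps use the established Coulomb
gas spectrum and standard conformal perturbation theory, and are not
mathematically rigorous.

The graph expansion of an O($n$) spin model consists of loops of weight
$n$, so that $n$ may vary continuously. Vacancies can make the ordering
transition tricritical. For non-intersecting loops, Guo, Nienhuis and
Bl\"ote \cite{GNB} proposed exact universal parameters and confirmed
them numerically; the magnetic exponent has the form suggested by Janke
and Schakel \cite{JS}. The same three authors later derived these
results by a mapping on the dense loop model \cite{NGB}. With
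\begin{equation}
n=\Delta-1/\Delta,\qquad \Delta=2\cos\pi\eta ,
\label{par}
\end{equation}
where $\eta=1/(m+1)$ in the notation of Ref.~\cite{GNB}, they read
\begin{gather}
c^0=1-\frac{6\eta^2}{1-\eta},\qquad
X^0_j=\frac{e_j^2-\eta^2}{2(1-\eta)},\nonumber\\
X^0_\ell=\frac{\ell^2(1-\eta)}{8}-\frac{\eta^2}{2(1-\eta)} .
\label{old}
\end{gather}
The index $j$ labels two temperature dimensions and the interface
dimension, with $2\cos\pi e_t=-1/\Delta$, $0<e_t<1$, $e_{t2}=2-e_t$ and
$e_m=1-e_t$. The dimension $X_\ell$ belongs to the symmetric traceless
tensor of rank $\ell$, which emits $\ell$ lines, and $X_h=X_{\ell=1}$.

Ref.~\cite{GNB} left the effect of intersections open for $n\neq1$.
An intersection is a four-leg O($n$) singlet \cite{GZ,JacS}, and it is
relevant because $X^0_4<2$. It was thus recognized in Ref.~\cite{NGB}
that intersections cause a crossover to some other universality class.
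Nahum \cite{Nahum} argued that, for the same reason, the theta point of
Duplantier and Saleur \cite{DS} is not the generic tricritical O(0)
point. Neither work determined where the crossover ends.

Our starting point is that $X_4^0=2-2\eta+O(\eta^2)$, while
$3/2-n=5\pi^2\eta^2/4+O(\eta^4)$. Near $n=3/2$ intersections are only
weakly relevant, and their effect can be expanded in $\eta$. Such
expansions are familiar near the end points of the critical Potts and
O($n$) branches \cite{CNS,CH}. We shall show that the crossover ends at
a tricritical fixed point with
\begin{align}
c&=1-6\eta^2-\tfrac{24\sqrt2}{5}\,\eta^3+O(\eta^4),\nonumber\\
X_j&=\tfrac12e_j^2\Big(1+\tfrac{4\sqrt2}{5}\,\eta\Big)+O(\eta^2),
\quad j=t,\,t2,\,m,\nonumber\\
X_h&=\tfrac18\Big(1-\tfrac{3\sqrt2}{2}\,\eta\Big)+O(\eta^2),\nonumber\\
X_\ell&=\tfrac18\ell^2\big(1-2\sqrt2\,\eta\big)+O(\eta^2),
\quad \ell\geq2 .
\label{new}
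\end{align}
Each of these differs from Eq.~(\ref{old}) in the last term shown.

We use the square-lattice model of Ref.~\cite{NGB}. It is built on a gas
of non-intersecting loops of weight $\Delta$, to be called the parent
model. A vertex has weight 1 if it is empty, $u$ for a turn, $v$ for a
straight segment, and $z$ for two touching turns. The parent model is
solvable \cite{BN,BNW} for
\begin{equation}
(u,v,z)=\frac{\big(\sin\theta,\ \sin\frac{3\theta}4,\
\sin\frac\theta4\big)}
{2\sin\theta\cos\frac{3\theta}4+\sin\frac{3\theta}4} .
\end{equation}
Its dense branch is $\theta=\pi(1-\eta)/2$. Its dilute branch, and the
corresponding exponents, follow by $\eta\to-\eta$. All weights are
positive for small $\eta$.

Each region bounded by the loops is now declared occupied (o) or vacant
(v). A loop between two occupied regions is an O($n$) loop, of weight
$n$. A loop between an occupied and a vacant region is a wall, of weight
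1. Two vacant regions may not be adjacent. These weights form a matrix
$A$, which has an eigenvector $S$ with eigenvalue $\Delta$:
\begin{equation}
A=\begin{pmatrix}n&1\\1&0\end{pmatrix},\qquad
S=\begin{pmatrix}S_{\rm o}\\S_{\rm v}\end{pmatrix}
=\begin{pmatrix}\Delta\\1\end{pmatrix}.
\end{equation}
The other eigenvalue is $-1/\Delta$. As in Pasquier's construction
\cite{Pasquier}, every turn receives a factor $(S_s/S_{s'})^{1/4}$,
where $s$ is the state on its inner side and $s'$ that on its outer
side. A closed loop then has weight $A_{s's}S_s/S_{s'}$, with $s$ the
state inside the loop. The sum over $s$ equals $\Delta$, so that the sum
over all states restores the parent model. The boundary region is given
state $s$ with weight $p_s=S_s^2/(1+\Delta^2)$. We write
$p=p_{\rm o}=\Delta^2/(1+\Delta^2)$. On the dense branch this model
obeys Eq.~(\ref{old}).

To introduce intersections, consider a vertex where four O($n$) lines
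meet, with spin indices $i,j,k,l$ in cyclic order. To its weight
$z(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk})$ we add $wW_{ijkl}$,
where
\begin{equation}
W_{ijkl}=(n+1)\,\delta_{ik}\delta_{jl}
-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk} .
\label{W}
\end{equation}
An intersection then has weight $(n+1)w$, and a touching of O($n$) lines
has weight $z-w$. Both are positive for $0<w<z$. The tensor $W$ has the
symmetry of the square, and
\begin{equation}
\sum_iW_{iikl}=0,\qquad
\sum_jW_{ijkj}=(n+2)(n-1)\,\delta_{ik}.
\label{contr}
\end{equation}
As a map from one adjacent pair of indices to the other, $W$ annihilates
the singlet. It has eigenvalue $n$ on the $(n+2)(n-1)/2$ symmetric
traceless tensors, and $-(n+2)$ on the $n(n-1)/2$ antisymmetric ones.
Hence
\begin{equation}
{\rm Tr}\,W^2=Q\equiv n(n^2-1)(n+2),\quad {\rm Tr}\,W^3=-2Q .
\label{tr}
\end{equation}

We first list the scaling fields that a local O($n$)-symmetric
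perturbation can excite, for $n$ near $3/2$. A local operator is a
combination of diagrams in a small disk, with $\ell$ legs that divide
its rim into sectors. It splits into a part obtained from operators with
fewer legs by adding an arc, and an irreducible part, which vanishes
whenever two adjacent legs are joined \cite{Jones,JRS}. Only the
irreducible part yields $\ell$-leg scaling fields, whose dimensions are
at least $X^0_\ell$. For a singlet, the walls and the O($n$) lines both
come in pairs, so $\ell$ is even. Since $X_6^0\approx9/2$, only
$\ell=0$, 2 and 4 matter.

For $\ell=2$, closing off an occupied sector inside a vacant one
involves a single diagram, whose coefficient must therefore vanish.
What remains is one O($n$) line. Closing it gives $n\neq0$, so there is
no irreducible singlet. For $\ell=4$, the diagram with sectors
(v,o,v,o) drops out in the same way. Closing off the third sector of
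(v,o,o,o) then gives $n$ times its coefficient, which must vanish too.
This leaves the three pairings of four O($n$) lines. Their only
irreducible combination is $W$.

For $\ell=0$ there are two families, because the loops that surround the
operator act on it with one of the eigenvalues of $A$. The eigenvalue
$-1/\Delta$ gives the charges $e_t+2k$ with integer $k$ \cite{NGB}. At
$n=3/2$ the lowest three have dimensions $0.168$, $1.008$ and $3.33$,
and the other fields of this family below dimension 4 are irrelevant or
total derivatives. The eigenvalue $\Delta$ gives the operators of the
parent model, which do not depend on the states of the regions. Apart
from the identity, the only scalar among them with dimension below 4 is
the parent energy density $\phi$, with
$X_\phi=2(1+\eta)/(1-\eta)$ \cite{DSZ,NGB}. Lattice symmetry excludes
operators of spin 1, 2 and 3.

There are thus two strongly relevant fields, which must be tuned as at
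any tricritical point, and precisely two nearly marginal ones. The
couplings of the latter, defined by a weight
$\exp\int(g_\phi\phi+g_WW)$, obey \cite{Zam,LC}
\begin{equation}
\dot g_\alpha=(2-X_\alpha)\,g_\alpha
+\pi\sum_{\beta,\gamma}C^\alpha_{\beta\gamma}\,g_\beta g_\gamma+\cdots .
\label{cpt}
\end{equation}
The dot denotes $d/d\tau$, where $\tau$ is the logarithm of the length
scale. As usual, the operator product coefficients $C$ are taken to be
continuous in $\eta$, and are evaluated at $\eta=0$. The tuned values of
the two strongly relevant fields are of second order in the $g_\alpha$,
and affect only the omitted terms.

The required coefficients follow from a factorization that holds on the
lattice. In a correlation function of two or three operators $W$, no
line can return to the vertex where it started. If it joins adjacent
legs, the term vanishes by Eq.~(\ref{contr}). If it joins opposite legs,
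it leaves an odd number of line ends on either side, which is
impossible. Two vertices are therefore connected by four lines, and
three vertices by two lines between each pair. The index sums give
${\rm Tr}\,W^2$ and ${\rm Tr}\,W^3$.

All regions next to this connected diagram are occupied. Each loop that
does not surround the diagram sums to $\Delta$. The $k$ loops that do
surround it contribute
\begin{equation}
\sum_sp_s\,(A^k)_{s{\rm o}}\,S_{\rm o}/S_s=p\,\Delta^k .
\end{equation}
It follows that
\begin{align}
\langle WW\rangle&=pQ\,G_2, &
\langle WWW\rangle&=-2pQ\,G_3,\nonumber\\
\langle WW\phi\rangle&=pQ\,G_\phi, &
\langle W\phi\phi\rangle&=0 .
\label{fac}
\end{align}
Here $G_2$ and $G_3$ are the positive weights of these line
configurations in the parent model, and $G_\phi$ is $G_2$ with $\phi$
inserted. The last relation holds because a lone $W$ must have two
adjacent legs joined. The separation of index sums from geometric
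weights is known for loop models without vacancies \cite{maps}. What we
need is that the $G$'s, and the correlations of $\phi$, depend on the
parent model only.

By Eq.~(\ref{fac}), $C^W_{\phi\phi}=C^\phi_{\phi W}=0$. The coefficients
$C^\phi_{\phi\phi}$, $C^W_{\phi W}$ and $C^W_{WW}$ do not depend on $n$
or $p$ at fixed $\Delta$, whereas $C^\phi_{WW}$ is proportional to $pQ$.
Define
\begin{equation}
a=2\eta-\pi C^\phi_{\phi\phi}\,g_\phi,\qquad b=-\pi C^W_{WW}\,g_W .
\end{equation}
The ratio $\langle WWW\rangle/\langle WW\rangle=-2G_3/G_2$ is negative,
so $b$ has the sign of $w$. For $b=0$ we have the flow of the parent
model, with its dense fixed point at $a=2\eta$ and its dilute one at
$a=-2\eta$. The exponent $2-X_4$ equals $2\eta$ and $-2\eta$ at these
points, which determines $C^W_{\phi W}$. Thus Eq.~(\ref{cpt}) becomes
\begin{equation}
\dot a=4\eta^2-a^2+\rho\,b^2,\qquad \dot b=b\,(a-b),
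\label{rg}
\end{equation}
with $\rho=KpQ$. The constant $K$ is a property of the parent model at
$\Delta=2$.

To find $K$, we use the same parent model in a second way. We allow no
vacancies and regard every loop as an O(2) loop. Then Eqs.~(\ref{fac})
and (\ref{rg}) hold with $\eta=0$, $p=1$ and $Q=24$. Orienting the loops
turns this system into a height model, also when $w\neq0$. It lies at
the Kosterlitz-Thouless end point of a line of Gaussian fixed points
\cite{Kost,CH}. Its two marginal singlets $\phi$ and $W$ span the
stiffness operator and the locking potential. Hence Eq.~(\ref{rg}) must
have a line of zeros through the origin. This requires $a=b$ and
$\rho=1$, so that $K=1/24$. For the tricritical model at $n=3/2$ we have
$p=4/5$ and $Q=105/16$, and therefore
\begin{equation}
\rho=\frac{p\,n(n^2-1)(n+2)}{24}=\frac7{32} .
\label{rho}
\end{equation}

Because $\rho<1$, Eq.~(\ref{rg}) has two more real fixed points for
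$n<3/2$:
\begin{equation}
a=b=\pm2\lambda\eta,\qquad
\lambda=(1-\rho)^{-1/2}=\frac{4\sqrt2}5 .
\label{fp}
\end{equation}
There the linearized flow is
$a\left(\begin{smallmatrix}-2&2\rho\\1&-1\end{smallmatrix}\right)$, with
eigenvalues $-a\,(6\pm\sqrt{11})/4$. Neither vanishes, so for small
$\eta$ higher orders can only shift these points by $O(\eta^2)$.
Table~\ref{t1} lists all four fixed points. Only the new point with
$a>0$ has just two relevant fields, as a generic tricritical point
should.

\begin{table}
\caption{Fixed points of Eq.~(\ref{rg}) and their two small
renormalization exponents, in units of $\eta$. The last column counts
all relevant O($n$)-symmetric fields.}
\label{t1}
\begin{tabular}{||l|c|c|c||}
\hline
fixed point & $(a,b)$ & exponents & relevant\\
\hline
generic tricritical & $(2\lambda,2\lambda)$ & $-1.518,\ -5.270$ & 2\\
Ref.~\cite{GNB} & $(2,0)$ & $2,\ -4$ & 3\\
dilute branch & $(-2,0)$ & $4,\ -2$ & 3\\
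unstable & $(-2\lambda,-2\lambda)$ & $1.518,\ 5.270$ & 4\\
\hline
\end{tabular}
\end{table}

This point is the one reached by intersections of positive weight. The
function
\begin{equation}
\Phi=4\eta^2a-\tfrac13a^3+\rho\,ab^2-\tfrac23\rho\,b^3
\end{equation}
satisfies $\partial_a\Phi=\dot a$ and $\partial_b\Phi=2\rho\dot b$, so
it increases along every nonconstant trajectory. For any
$R\geq2\lambda\eta$, the signs of $\dot a$ and $\dot b$ on the edges
show that the flow cannot leave the rectangle $-2\eta\leq a\leq R$,
$0\leq b\leq R$. A trajectory that starts with $a>-2\eta$ and $b>0$
therefore tends to a fixed point. Its limit has $a\geq2\eta$, because
$\dot a\geq4\eta^2-a^2$. The limit is not $(2\eta,0)$, near which $b$
grows. It is thus $a=b=2\lambda\eta$.

To lowest order, Zamolodchikov's $c$-function is a linear function of
the potential $\Phi$ \cite{Zam,LC}. At all four fixed points
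$\Phi=8\eta^2a/3$. Matching the known values $1-6\eta^2\mp6\eta^3$ at
$a=\pm2\eta$ gives
\begin{equation}
c=1-6\eta^2-3\eta^2a+O(\eta^4).
\label{c}
\end{equation}

The scaling dimensions are linear in $a$ and $b$ at first order. Their
dependence on $a$ is fixed by Eq.~(\ref{old}) on the two branches. Their
dependence on $b$ is given by a three-point function with one $W$, and
there are three cases.

(i) The temperature and interface operators emit no lines. The $W$ must
then have adjacent legs joined, and the three-point function vanishes.
The seam of the interface operator only multiplies lines by a sign, and
does not change this.

(ii) With two spins, a nonzero term has one line from $W$ to each spin,
and a line joining the other two legs of $W$, which must be opposite. By
Eq.~(\ref{contr}), the ratio to the two-point function is $(n+2)(n-1)$
times a quantity of the parent model.

(iii) With two symmetric traceless tensors of rank $\ell\geq2$, no line
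can join opposite legs of $W$, since it would cut the remaining
$\ell-1$ lines between the tensors. So $W$ sends two adjacent lines to
each tensor. The ratio is now the eigenvalue $n$ times a quantity of the
parent model.

The factor $p$ cancels in these ratios. The parent quantities are again
supplied by the O(2) model. On its fixed line $a=b$, the nonzero
eigenvalue of the linearized flow is $-3a$, so the locking potential has
dimension $X_L=2+3a$. The Gaussian relation $X_LX_\ell=\ell^2/4$ then
gives $X_\ell=\ell^2(1-a/2-b)/8$ for $n=2$. Rescaling the term in $b$ by
the factors just found, we obtain
\begin{align}
X_j&=\tfrac12e_j^2\,\big(1+\tfrac12a\big),\nonumber\\
X_h&=\tfrac18\big[1-\tfrac12a-\tfrac14(n+2)(n-1)\,b\big],\nonumber\\
X_\ell&=\tfrac18\ell^2\big(1-\tfrac12a-\tfrac12n\,b\big),
\qquad\ell\geq2 .
\label{X}
\end{align}
Substitution of $n=3/2$ and $a=b=2\lambda\eta$ in Eqs.~(\ref{c}) and
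(\ref{X}) proves Eq.~(\ref{new}) to the stated orders of the expansion.
Table~\ref{t2} compares the two universality classes. Note that
$X_h$ is no longer the entry $(m/2,m/2)$ of the Kac table: with the
value of $c$ found here, that entry is still $(1-\eta)/8+O(\eta^2)$.

\begin{table}
\caption{Scaling dimensions at $n=3/2$, and their slopes $dX/d\eta$
without and with intersections. The fractal dimension of the loops is
$2-X_2$, and $X_4$ governs cubic anisotropy.}
\label{t2}
\begin{tabular}{||l|c|c|c||}
\hline
 & $n=3/2$ & without & with\\
\hline
$X_t$    & 0.16845 & 0.16845 & 0.19058\\
$X_{t2}$ & 1.00759 & 1.00759 & 1.13996\\
$X_m$    & 0.08802 & 0.08802 & 0.09958\\
$X_h$    & $1/8$   & $-1/8$  & $-3\sqrt2/16$\\
$X_2$    & $1/2$   & $-1/2$  & $-\sqrt2$\\
$X_4$    & $2$     & $-2$    & $-4\sqrt2$\\
\hline
\end{tabular}
\end{table}

The calculation admits several checks. First, the term in $b$ of $X_4$
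can be found without the Gaussian relation. The rank-4 tensor involves
the same functions $G_2$ and $G_3$ as $W$ itself, with the factor $-2$
replaced by $n$. Since the term $-b^2$ in Eq.~(\ref{rg}) shifts the
dimension of $W$ by $2b$, the shift of $X_4$ must be $-nb$. This agrees
with Eq.~(\ref{X}). Second, the dense O($n$) model without vacancies has
$\rho=1$ at $n=2$, and thus no new fixed point at a distance of order
$\eta$. This is consistent with its known flow to a Goldstone phase
\cite{JReadS}. Third, the tensor (\ref{W}) is zero for one-component
spins. Accordingly the factors $Q$ and $(n+2)(n-1)$, which control the
changes of $c$, $X_j$ and $X_h$, vanish at $n=1$. This explains why the
Ising exponents are insensitive to intersections, as observed in
Ref.~\cite{GNB}.

All four fixed points merge at $\eta=0$. The generic tricritical branch
therefore ends exactly at $n=3/2$, with $c=1$ and the dimensions in the
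first numerical column of Table~\ref{t2}. The logarithmic corrections
there still distinguish the two classes. For $a,b>0$ and $\eta=0$, the
ratio $\kappa=b/a$ obeys
\begin{equation}
\dot\kappa=a\,\kappa\,(2-\kappa-\rho\kappa^2).
\end{equation}
Since $\dot a\geq-a^2$, the integral of $a$ over $\tau$ diverges, and
$\kappa$ tends to the positive zero of the last factor. Then
$a\simeq B/\tau$ and $b\simeq(B+1)/\tau$, where $B$ is the positive
solution of $B^2-B=\rho(B+1)^2$:
\begin{equation}
B=(23+8\sqrt{11})/25\approx1.981 .
\end{equation}
A two-point function at distance $r$ is proportional to
$\exp(-2\int^{\ln r}X\,d\tau)$. With Eq.~(\ref{X}), the spin and the
connected vacancy correlations decay as
\begin{align}
G_h(r)&\sim r^{-1/4}\,(\ln r)^{(13+3\sqrt{11})/40},\nonumber\\
G_t(r)&\sim r^{-e_t^2}\,(\ln r)^{-Be_t^2/2},
\end{align}
with $e_t=\pi^{-1}\arccos(-1/4)$. Higher orders in Eq.~(\ref{rg}) do not
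change these powers. For non-intersecting loops the same flow, with
$b=0$ and $a>0$, gives the powers $1/8$ and $-e_t^2/2$ instead.

For $n>3/2$, $\eta^2$ is negative and Eq.~(\ref{rg}) has no real fixed
point. Since $\Phi$ increases, every trajectory leaves the perturbative
region. Weak intersections thus do not extend the tricritical branch
beyond $3/2$. Rescaling Eq.~(\ref{rg}) by $|\eta|$ shows that apparent
tricriticality can persist up to lengths $\xi$ with
$\ln\xi\propto(n-3/2)^{-1/2}$. This fits the weak first-order transition
suggested in Ref.~\cite{GNB}, although the expansion does not reveal
where these trajectories end.

Unlike Eq.~(\ref{old}), Eq.~(\ref{new}) is an expansion and not a closed
formula for all $n$. It does not give controlled values for the theta
point of self-crossing polymers, where $\eta=1/3$, and we have not
tested it numerically. It does show that, near $n=3/2$, the generic
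tricritical O($n$) model has its own fixed point, distinct from that of
the solvable loop model.

\end{document}
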